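# A short proof of Yu's closed-orbit theorem for nilpotent ideals of a Borel subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu's theorem says that the set of elements generating a given nilpotent ideal of a Borel subalgebra contains a unique closed Borel orbit, and it identifies that orbit. We give a short proof that is uniform in the Cartan type and uses only textbook facts. It shows more: every orbit meets a Slodowy slice at a point that one fixed cocharacter contracts to the closed orbit.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex semisimple Lie algebra. Let $\mathfrak b=\mathfrak t\oplus\mathfrak n$ be a Borel subalgebra, with Cartan subalgebra $\mathfrak t$ and nilradical $\mathfrak n$, and let $B=TU$ be the corresponding Borel subgroup of the adjoint group. Write $\Pi$ for the set of simple roots. Write $\mu\le\nu$ if $\nu-\mu$ is a sum, possibly empty, of simple roots.

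A nilpotent ideal of $\mathfrak b$ is an ideal contained in $\mathfrak n$. It has the form $\mathfrak m=\bigoplus_{\alpha\in I}\mathfrak g_\alpha$ for a set $I$ of positive roots. The set $\Gamma$ of minimal elements of $I$ is an *antichain*, meaning that its elements are pairwise incomparable. Let $\mathfrak m^\bullet$ be the set of $Y\in\mathfrak n$ for which $\mathfrak m$ is the smallest nilpotent ideal containing $Y$. This set is $B$-stable, because every ideal of $\mathfrak b$ is.

**Theorem A** (Yu [Y, Theorem 1.1]). *Let $X\in\mathfrak m^\bullet\cap\bigoplus_{\gamma\in\Gamma}\mathfrak g_\gamma$. Then $B\cdot X$ is the unique closed $B$-orbit in $\mathfrak m^\bullet$.*

The case $\mathfrak m=0$ is trivial, so we assume $\mathfrak m\ne0$ throughout.

### Previous work

The only earlier proof I know is Yu's. It has two parts.

1. Uniqueness is derived from a study of invariant functions and $B$-stable ideals of $\mathbb C[\mathfrak m^\bullet]$. This uses Sommers' theorem that an antichain is Weyl-conjugate to a set of simple roots [So], Richardson's dense orbit theorem, and a theorem of Rosenlicht. One intermediate statement in this part needs correction; see Section 4.
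2. The closed orbit is identified using a strictly dominant element of $\mathfrak t$ on which all roots of $\Gamma$ take the same value [Y, Theorem 4.1]. Yu constructs this element type by type, with a computer check of 3902 antichains in the exceptional types, and asks for a more geometric proof.

The existence of the element in part 2 also follows from the work of Dorpalen-Barry and Stump on flats of the Shi arrangement [DS, Theorem 1.2]. Their treatment builds on Sommers' theorem and on the bijection between antichains and dominant Shi regions. Quoting it shortens part 2 but leaves part 1 unchanged.

### What is new

We obtain both parts at once from the following stronger statement.

**Theorem B.** *Let $X$ be as in Theorem A. There are an $\mathfrak{sl}_2$-triple $(X,h,F)$ and a cocharacter $\lambda\colon\mathbb C^*\to T$ such that every $B$-orbit in $\mathfrak m^\bullet$ contains an element $Y\in X+\ker(\operatorname{ad}F)$ with*
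$$\lim_{t\to0}\lambda(t)\cdot Y=X.$$

The argument uses no invariant theory. We still use the dominant element of part 2, but we construct it directly from a cancellation lemma for sums of roots. The theorems of Sommers, Richardson and Rosenlicht, the Shi arrangement, the classification of root systems and the computer calculation are all unnecessary. No result of [Y] is used.

The techniques have classical sources. The degree-by-degree normalisation in Section 3 is Kostant's [K], applied to the Slodowy slice [Sl]. Subtracting $h$ from another grading element is a familiar device, for example in the theory of good gradings [EK]. Inductions on sums of roots in the spirit of Lemma 1 appear in [So, §3] and, together with Gordan's theorem, in the proof of [O, Theorem 3.8].

### Standard facts

Let $(\ ,\ )$ be the inner product on the real span of the roots given by the Killing form. Beyond the root space decomposition, we use four facts.

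* **(F1)** If $\alpha,\beta$ are roots with $(\alpha,\beta)>0$, then $\alpha-\beta$ is a root or zero [H, §9.4].
* **(F2)** (Gordan's theorem.) Take finitely many vectors in a finite-dimensional $\mathbb Q$-vector space. If no nontrivial nonnegative rational combination of them is zero, then some linear form is positive on all of them [Sch, §7.8].
* **(F3)** If $(X,h,F)$ is an $\mathfrak{sl}_2$-triple in $\mathfrak g$, then $\mathfrak g=[\mathfrak g,X]\oplus\ker(\operatorname{ad}F)$, and the eigenvalues of $\operatorname{ad}h$ on $\ker(\operatorname{ad}F)$ are $\le0$. This is read off from the irreducible $\mathfrak{sl}_2$-modules [H, §7.2].
* **(F4)** For an algebraic group acting on a variety, the boundary of an orbit is a union of orbits of smaller dimension [B, §1.8].

## 2. Antichains

**Lemma 1** (Cancellation). *Let $\beta_1,\dots,\beta_q$ and $\gamma_1,\dots,\gamma_p$ be lists of positive roots, possibly empty and possibly with repetitions. Suppose that*

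* (a) $p\le q$;
* (b) $\sum_i\beta_i\le\sum_j\gamma_j$;
* (c) *there is no pair $i,j$ with $\beta_i<\gamma_j$.*

*Then the two lists agree up to order.*

*Proof.* Put $\tau=\sum_i\beta_i$ and $\sigma=\sum_j\gamma_j$. We use induction on the height of $\sigma$. If $\sigma=0$, both lists are empty. Otherwise
$$0<(\sigma,\sigma)=(\sigma,\tau)+(\sigma,\sigma-\tau),$$
so one of the two terms on the right is positive.

Suppose $(\sigma,\tau)>0$. Then $(\gamma_j,\beta_i)>0$ for some $i,j$, so $\gamma_j\le\beta_i$ by (F1) and (c). Deleting $\beta_i$ and $\gamma_j$ therefore preserves (a)–(c). By induction the remaining lists agree. Now (b) for the original lists reads $\beta_i\le\gamma_j$. Hence $\beta_i=\gamma_j$, and the original lists agree.

Suppose $(\sigma,\sigma-\tau)>0$. Then $(\gamma_j,\alpha)>0$ for some $j$ and some simple root $\alpha$ occurring in $\sigma-\tau$. By (F1), and since $\alpha$ is simple, $\gamma_j-\alpha$ is a positive root or zero. Replace $\gamma_j$ by $\gamma_j-\alpha$, deleting it if it is zero. This preserves (a)–(c), so by induction the new lists agree. Since $p\le q$, nothing was deleted. Thus some $\beta_i$ equals $\gamma_j-\alpha$, contradicting (c) for the original lists. So this case does not occur. ∎

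**Lemma 2.** *Let $\Gamma$ be a nonempty antichain of positive roots. Then $\Gamma$ is linearly independent, and there is $H\in\mathfrak t$ with*
$$\alpha(H)\in\mathbb Q_{>0}\quad(\alpha\in\Pi),\qquad \gamma(H)=2\quad(\gamma\in\Gamma).$$

*Proof.* For rational numbers $(a_\gamma)_{\gamma\in\Gamma}$, we claim that
$$\sum_\gamma a_\gamma\le0\quad\text{and}\quad\sum_\gamma a_\gamma\gamma\in\sum_{\alpha\in\Pi}\mathbb Q_{\ge0}\,\alpha\qquad\Longrightarrow\qquad\text{all }a_\gamma=0.\tag{1}$$
To see this, clear denominators. If $a_\gamma>0$, list $\gamma$ among the $\gamma_j$ with multiplicity $a_\gamma$. If $a_\gamma<0$, list it among the $\beta_i$ with multiplicity $-a_\gamma$. By Lemma 1 the two lists agree. They are disjoint, so they are empty.

Any rational linear relation on $\Gamma$ satisfies the hypotheses of (1), after a change of sign if necessary. So $\Gamma$ is linearly independent over $\mathbb Q$. As roots have rational coordinates in the basis $\Pi$, it is also independent over $\mathbb C$.

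Let $V$ be the rational span of the differences of elements of $\Gamma$. By (1), $V$ contains no nontrivial nonnegative combination of simple roots. Apply (F2) to the images of the simple roots in $\mathbb Q\Pi/V$. We obtain a rational linear form that is positive on $\Pi$ and constant on $\Gamma$. The constant is positive, and rescaling it to $2$ gives $H$. ∎

## 3. Proof of the theorems

*Proof of Theorem B.* For each $\gamma\in\Gamma$, the space $\bigoplus_{\alpha\in I\setminus\{\gamma\}}\mathfrak g_\alpha$ is an ideal of $\mathfrak b$ smaller than $\mathfrak m$. So every element of $\mathfrak m^\bullet$ has a nonzero component in $\mathfrak g_\gamma$. In particular $X=\sum_{\gamma\in\Gamma}e_\gamma$ with $0\ne e_\gamma\in\mathfrak g_\gamma$.

**Step 1: the triple and the grading.** Choose $f_\gamma\in\mathfrak g_{-\gamma}$ with $[e_\gamma,f_\gamma]=\gamma^\vee$. By Lemma 2 the Gram matrix of $\Gamma$ is invertible. Hence there are $c_\gamma\in\mathbb Q$ such that $h=\sum_\gamma c_\gamma\gamma^\vee$ satisfies $\gamma(h)=2$ for all $\gamma\in\Gamma$. Put $F=\sum_\gamma c_\gamma f_\gamma$. The difference of two incomparable roots is not a root, so
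$$[X,F]=h,\qquad[h,X]=2X,\qquad[h,F]=-2F.$$

Take $H$ from Lemma 2, and let $\mathfrak g=\bigoplus_{r\in\mathbb Q}\mathfrak g(r)$ be the eigenspace decomposition of $\operatorname{ad}H$. Then $X\in\mathfrak g(2)$, $F\in\mathfrak g(-2)$, and $\mathfrak g(r)\subset\mathfrak n$ for $r>0$. Put $\mathfrak z(r)=\mathfrak g(r)\cap\ker(\operatorname{ad}F)$. Since $X$ and $F$ are homogeneous, (F3) gives
$$\mathfrak g(r)=[\mathfrak g(r-2),X]\oplus\mathfrak z(r).\tag{2}$$

**Step 2: moving into the slice.** Let $Y\in\mathfrak m^\bullet$. Since $\Gamma$ is linearly independent, $T$ rescales the root spaces $\mathfrak g_\gamma$, $\gamma\in\Gamma$, independently. After conjugating by $T$, we may assume that the component of $Y$ in each of them is $e_\gamma$. Every root of $I\setminus\Gamma$ is strictly larger than some root of $\Gamma$, so
$$Y=X+\sum_{r>2}Y_r,\qquad Y_r\in\mathfrak g(r).$$

Suppose that $Y_r\notin\mathfrak z(r)$ for some $r$, and take the least such $r$. By (2) there is $A\in\mathfrak g(r-2)\subset\mathfrak n$ with $Y_r+[A,X]\in\mathfrak z(r)$. Then $\exp(\operatorname{ad}A)\in U$, and
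$$\exp(\operatorname{ad}A)\,Y=Y+[A,X]+(\text{terms of degree}>r),$$
because $A$ has degree $r-2>0$ and $Y-X$ has only components of degree $>2$. This conjugation puts the component of degree $r$ into $\mathfrak z(r)$ and leaves the lower components unchanged. Only finitely many degrees occur in $\mathfrak g$, so after finitely many such conjugations
$$Y\in X+\bigoplus_{r>2}\mathfrak z(r).\tag{3}$$

**Step 3: contracting.** We have $[H-h,X]=2X-2X=0$. The space $\mathfrak z(r)$ is stable under $\operatorname{ad}h$, whose eigenvalues on it are $\le0$ by (F3). So the eigenvalues of $\operatorname{ad}(H-h)$ on $\mathfrak z(r)$ are at least $r$.

All roots take rational values on $H-h$. Hence some positive integer multiple of $H-h$ is the differential of a cocharacter $\lambda\colon\mathbb C^*\to T$, which does not depend on $Y$. It fixes $X$ and acts with positive weights on $\bigoplus_{r>2}\mathfrak z(r)$. By (3), $\lambda(t)\cdot Y\to X$ as $t\to0$. ∎

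*Proof of Theorem A.* By (F4), an orbit of minimal dimension in $\mathfrak m^\bullet$ is closed in $\mathfrak m^\bullet$, so a closed orbit exists. By Theorem B, the point $X\in\mathfrak m^\bullet$ lies in the closure of every orbit in $\mathfrak m^\bullet$. So every orbit that is closed in $\mathfrak m^\bullet$ contains $X$, and therefore equals $B\cdot X$. ∎

## 4. A remark on the original argument

This section is not needed for the proof.

Let $\mathfrak m_0$ be the sum of the root spaces $\mathfrak g_\alpha$ with $\alpha\in\mathbb N\Gamma$, and let $\xi_\alpha$ be the root coordinates on $\mathfrak m$. Proposition 3.1 of the arXiv version of [Y] concerns polynomials on $\mathfrak m$ with weights in $-\mathbb N\Gamma$. It asserts that, among these, the $\mathfrak n$-invariants and the $\mathfrak m_0$-invariants both equal $\mathbb C[\xi_\gamma:\gamma\in\Gamma]$.

The assertion about $\mathfrak m_0$, which is used in the uniqueness proof of [Y], fails in general. Take $\mathfrak g=\mathfrak{sl}_5$, and let $\mathfrak m$ be spanned by the matrix units $E_{ij}$ with $j-i\ge2$. Then
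$$\Gamma=\{\varepsilon_1-\varepsilon_3,\ \varepsilon_2-\varepsilon_4,\ \varepsilon_3-\varepsilon_5\},\qquad[\mathfrak m_0,\mathfrak m]=\mathbb CE_{15}.$$
The polynomial $\xi_{14}\xi_{25}$ is therefore $\mathfrak m_0$-invariant. It has weight $-\sum_{\gamma\in\Gamma}\gamma$, but it does not lie in $\mathbb C[\xi_{13},\xi_{24},\xi_{35}]$.

The assertion about $\mathfrak n$ is true, and it follows from Theorem B. Let $f$ be $\mathfrak n$-invariant of weight $-\sum_\gamma n_\gamma\gamma$, with $n_\gamma\in\mathbb N$. Then $f/\prod_\gamma\xi_\gamma^{n_\gamma}$ is a $B$-invariant regular function on the dense open subset $\mathfrak m^\bullet$ of $\mathfrak m$. By Theorem B it is everywhere equal to its value at $X$, so $f$ is a scalar multiple of $\prod_\gamma\xi_\gamma^{n_\gamma}$.
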